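\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fG}{\mathfrak G}
\newcommand{\sK}{\mathsf K}
\newcommand{\bI}{\mathbb I}
\newcommand{\bT}{\mathbb T}
\newcommand{\ts}{\tilde s}

\begin{document}

\title{Fisher--Hartwig asymptotics of Muttalib--Borodin determinants:\\ the constant term, arbitrary jumps, and the edge at the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
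\maketitle

\begin{abstract}
We find the large $n$ asymptotics, with the multiplicative constant in closed form, of Muttalib--Borodin determinants on an interval $[a,b]$ whose weight has finitely many Fisher--Hartwig singularities. The result holds for every $\theta>0$, all integrable root singularities and all complex jump parameters, and it includes the case $a=0$. It solves two problems left open by Charlier, who obtained the expansion for $a>0$ and $|\re\beta_j|<\frac14$ up to an unknown constant.
\end{abstract}

\section{Introduction and statement of results}

For $\theta>0$ and $0\le a<b$, consider the Muttalib--Borodin (MB) determinant
\begin{align}
D_n(w)&=\det\Big(\int_a^b x^{j+k\theta}w(x)\,dx\Big)_{j,k=0}^{n-1}\nonumber\\
&=\frac1{n!}\int_{[a,b]^n}\prod_{j<k}(x_k-x_j)(x_k^\theta-x_j^\theta)\prod_{j=1}^n w(x_j)\,dx_j. \label{Dn}
\end{align}
The weight has Fisher--Hartwig (FH) singularities at $a=t_0<t_1<\dots<t_{m+1}=b$:
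\begin{equation}\label{weight}
\log w(x)=W(x)+\sum_{j=0}^{m+1}\alpha_j\log|x-t_j|+i\pi\sum_{j=1}^m\beta_j\operatorname{sgn}(t_j-x).
\end{equation}
Here $W:[a,b]\to\mathbb C$ is $C^\infty$, $\re\alpha_j>-1$ and $\beta_j\in\mathbb C$. Replacing $\beta_j$ by $\beta_j-1$ multiplies $D_n(w)$ by $(-1)^n$, so we lose nothing by taking $\re\beta_j\in(-\frac12,\frac12]$. For $w\ge0$, the integrand of \eqref{Dn} is the unnormalized density of the ensemble of Muttalib \cite{Mu} and Borodin \cite{Bo}.

\medskip
For $\theta=1$, the asymptotics of \eqref{Dn} are due to Deift, Its and Krasovsky \cite{DIK}. For general $\theta$, weights without singularities were studied in \cite{BGK}, the Jacobi weight on $[0,1]$ is exactly solvable \cite{FW,FI}, and smooth linear statistics for the classical weights with $1/\theta\in\mathbb N$ were treated in \cite{La}. The closest result is Charlier's \cite[Theorem 1.4]{Ch}. If $a>0$, $W$ is real analytic and $\max_j|\re\beta_j|<\frac14$, then
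\[
D_n(w)=\exp\big(C_1n^2+C_2n+C_3\log n+C_4+O(n^{-1+4\max_j|\re\beta_j|})\big),
\]
with explicit $C_1,C_2,C_3$ and an undetermined $C_4$. The evaluation of $C_4$ and the case $a=0$ are left open in \cite[Remarks 1.8 and 1.9]{Ch}. Wang \cite{Wa} has since constructed a local parametrix at $0$ for all $\theta>0$. It gives the leading behavior of the biorthogonal polynomials for Laguerre-type weights without interior singularities, but not that of the determinant. Below we compute $C_4$, allow $a=0$, remove the restriction on the $\beta_j$, and improve the error term.

\medskip
Our formula is written in terms of the Claeys--Romano map \cite{CR}
\[
J(s)=(c_1s+c_0)\Big(\frac{s+1}{s}\Big)^{1/\theta},\qquad s\in\mathbb C\setminus[-1,0].
\]
Let $s_a<s_b$ be the roots of $\theta s(s+1)=s+c_0/c_1$.

If $a>0$, there is a unique pair $c_0>c_1>0$ with $J(s_a)=a$ and $J(s_b)=b$. There is an analytic Jordan curve $\gamma$ through $s_a,s_b$, symmetric in $\mathbb R$ and enclosing $[-1,0]$, whose exterior $\Omega\ni\infty$ is mapped conformally by $J$ onto the complement of $[a,b]$. The curve has a regular parametrization $s(u)$ with $\arg s(u)=u$. These facts are in \cite[Lemma 2.1, Propositions 1.2 and 2.4]{Ch}, and they are all we use from that paper.

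If $a=0$, take $c_0=c_1=b\theta(1+\theta)^{-1-1/\theta}$. Then $s_a=-1$, $s_b=1/\theta$, and the same holds for the curve
\[
s(u)=e^{iu}\,\frac{\sin(u/(1+\theta))}{\sin(\theta u/(1+\theta))},\qquad |u|\le\pi,
\]
except that $\gamma$ has a corner at $-1$.

In both cases $x(u)=J(s(u))$ is even and decreases from $b$ to $a$ on $[0,\pi]$. The equilibrium density is given by $\rho(x(u))=1/(\pi|x'(u)|)$. We define $u_j\in[0,\pi]$ by $x(u_j)=t_j$ and put $s_j=s(u_j)$. For $\zeta,\zeta'\in\Omega$ and functions $V,\tilde V$ on $[a,b]$, set
\begin{gather*}
\Lambda(\zeta,\zeta')=\log\frac{c_1(\zeta-\zeta')}{J(\zeta)-J(\zeta')},\qquad
V_\out(\zeta)=\frac1{2\pi i}\oint_\gamma\frac{V(J(s))}{\zeta-s}\,ds,\\
\cQ(V,\tilde V)=\frac1{2\pi i}\oint_\gamma V_\out(s)\,d\tilde V(J(s)).
\end{gather*}
The branch of $\Lambda$ is the one vanishing at infinity. Both $\Lambda$ and $V_\out$ are extended to $\gamma$ by continuity wherever they are finite.

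Finally, we attach a \emph{charge} $q_\zeta$ to each of the following points, where $1\le j\le m$:
\[
\begin{array}{c|ccccc}
\zeta& s_*=-c_0/c_1&s_a&s_b&s_j&\bar s_j\\ \hline
q_\zeta&\frac{1-\theta}2&\alpha_0&\alpha_{m+1}&q_j^+=\frac{\alpha_j}2-\beta_j&q_j^-=\frac{\alpha_j}2+\beta_j
\end{array}
\]
For $a=0$ the first two points coincide and carry the total charge $\hat\alpha=\alpha_0+\frac{1-\theta}2$.

Below, $G$ is the Barnes function and $\zeta_{\rm R}$ the Riemann zeta function. The double gamma function $\Gamma_2$ is defined, through analytic continuation in $z$, by $\log\Gamma_2(x)=\partial_z|_{z=0}\sum_{j,k\ge0}(x+j+k\theta)^{-z}$.

\begin{theorem}\label{main}
Let $\theta>0$, $0\le a<b$, and let $w$ be as in \eqref{weight} with $\re\alpha_j>-1$ and $\re\beta_j\in(-\frac12,\frac12]$. Put
\[
\mathcal J=\{j:\re\beta_j=\tfrac12\},\qquad\beta_{\max}=\max\big(\{0\}\cup\{|\re\beta_j|:j\notin\mathcal J\}\big).
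\]
Let $\varepsilon=0$ if $a>0$, and let $\varepsilon>0$ be arbitrary if $a=0$. If $\mathcal J=\emptyset$, then as $n\to\infty$
\begin{equation}\label{asym}
D_n(w)=\exp\big(C_1n^2+C_2n+C_3\log n+C_4+O(n^{-1+2\beta_{\max}+\varepsilon})\big),
\end{equation}
where
\begin{align*}
C_1&=\tfrac12\log(c_1c_0^\theta),\qquad C_2=\tfrac{1-\theta}2\log c_0+\log\frac{2\pi}{\sqrt\theta}+\int_a^b\log w(x)\,\rho(x)\,dx,\\
C_3&=\frac{\alpha_{m+1}^2}2+\sum_{j=1}^m\Big(\frac{\alpha_j^2}4-\beta_j^2\Big)+
\begin{cases}\frac{\alpha_0^2}2-\frac14,&a>0,\\[2pt] \frac{\hat\alpha^2}{2\theta}-\frac{1+\theta^2}{24\theta}-\frac16,&a=0,\end{cases}\\
C_4&=\tfrac12\cQ(W,W)-\sum_\zeta q_\zeta W_\out(\zeta)+\sum_{\substack{\{\zeta,\zeta'\}\\J(\zeta)\ne J(\zeta')}}q_\zeta q_{\zeta'}\Lambda(\zeta,\zeta')\\
&\quad+\sum_{j=1}^m\mathsf B_j+\mathsf E(s_b,\alpha_{m+1})+\mathsf L.
\end{align*}
The sums run over the charged points and over unordered pairs of them. The local constants are
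\begin{align*}
\mathsf B_j&=\frac{(q_j^+)^2}2\Lambda(s_j,s_j)+\frac{(q_j^-)^2}2\Lambda(\bar s_j,\bar s_j)+q_j^+q_j^-\log\big(4\pi c_1\rho(t_j)\im s_j\big)\\
&\quad+\log\frac{G(1+q_j^+)G(1+q_j^-)}{G(1+\alpha_j)},\\
\mathsf E(s,\alpha)&=\frac{\alpha^2}2\log\frac{c_1}{sJ''(s)}+\log\frac{(2\pi)^{\alpha/2}}{G(1+\alpha)}.
\end{align*}
For $a>0$,
\begin{align*}
\mathsf L&=\mathsf E(s_a,\alpha_0)+3\zeta_{\rm R}'(-1)+\frac{\log2}{12}\\
&\quad+\frac1{24}\log\Big(1+\frac{(1-\theta)^2c_1}{4\theta c_0}\Big)-\frac{(1-\theta)^2}{12\theta}\log\Big(1-\frac{c_1}{c_0}\Big),
\end{align*}
and for $a=0$,
\[
\mathsf L=\log\Gamma_2(1+\alpha_0)+2\zeta_{\rm R}'(-1)+\Big(\frac{\hat\alpha^2}{2\theta}-\frac{1+\theta^2}{24\theta}\Big)\log\frac\theta{1+\theta}.
\]
For general $\mathcal J$, write $\mathcal D_n(\beta)=e^{C_1n^2+C_2n+C_3\log n+C_4}$, which is an entire function of $\beta=(\beta_1,\dots,\beta_m)$. Then
\begin{equation}\label{BT}
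D_n(w)=\sum_{I\subset\mathcal J}(-1)^{n|I|}\,\mathcal D_n(\beta-\mathbf 1_I)+O\big(n^{-1+2\beta_{\max}+\varepsilon}|\mathcal D_n(\beta)|\big).
\end{equation}
The errors are uniform for $\theta$ and the $t_j,\alpha_j,\beta_j$ in compact subsets of the parameter range on which $\mathcal J$ is constant.
\end{theorem}

\begin{remark}
For $\theta=1$, \eqref{asym} agrees with \cite[Theorem 1.20]{DIK}. Formula \eqref{BT} is the MB analogue of the Basor--Tracy conjecture \cite{BT}, which was proved for Toeplitz determinants in \cite{DIK}. The loss $n^\varepsilon$ for $a=0$ comes from our method. We do not treat merging singularities, the transition $a\to0$, or $n$-dependent potentials.
\end{remark}

The constant gives the terms of order one in the means and variances of \cite[Theorem 1.6(a)]{Ch}, now also for $a=0$. Let $x_1,\dots,x_n$ follow the MB ensemble with a weight \eqref{weight} for which $m=0$ and $W,\alpha_0,\alpha_1$ are real. Put $N_n(t)=\#\{j:x_j\le t\}$ and $\mathsf p_n(t)=\prod_j(t-x_j)$.

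\begin{corollary}\label{cor}
Let $t=x(u)$ with $0<u<\pi$, let $s=s(u)$, and put $\Theta=-W_\out(s)+\sum_\zeta q_\zeta\Lambda(\zeta,s)$, where $\zeta$ runs over $\{s_*,s_a,s_b\}$. Up to errors $O(n^{-1+\varepsilon})$ for every $\varepsilon>0$,
\begin{gather*}
\mathbb EN_n(t)=n\int_a^t\rho\,dx-\frac{\im\Theta}\pi,\qquad \mathbb E\log|\mathsf p_n(t)|=n\log(c_1|s|)+\re\Theta,\\
2\pi^2\operatorname{Var}N_n(t)=\log\big(4\pi n\rho(t)|J'(s)|\im s\big)+1+\gamma_{\rm E},\\
2\operatorname{Var}\log|\mathsf p_n(t)|=\log\frac{4\pi nc_1^2\rho(t)\im s}{|J'(s)|}+1+\gamma_{\rm E},
\end{gather*}
where $\gamma_{\rm E}$ is Euler's constant.
\end{corollary}

The proof works with the correlation kernel and needs no Christoffel--Darboux formula. We compute the kernel and the determinant for one reference weight, and then multiply the weight by a smooth function. Finally we insert the singularities by comparison with pure FH symbols on the circle. This last step follows the idea of the localization theorems of Basor \cite{Ba} and Ehrhardt \cite{Eh}. The passage to the $s$-plane is due to Claeys and Wang \cite{CW} and Claeys and Romano \cite{CR}.

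For $a=0$ we avoid any local analysis at the origin. A polynomial factor makes the weight agree with the Jacobi weight to high order at both endpoints. The neighborhoods of the endpoints can then be handled by a crude bound.

\paragraph{Outline.} Section \ref{smooth} treats smooth perturbations. The reference weights for $a>0$ and $a=0$ are analyzed in Sections \ref{pos} and \ref{zero}. Theorem \ref{main} and Corollary \ref{cor} are proved in Sections \ref{proof} and \ref{corproof}. The appendix contains the model problem.

\section{Smooth perturbations of the weight}\label{smooth}

From now on $r=1/\theta$, $\kappa=c_0/c_1$ and $\bT=\mathbb R/2\pi\mathbb Z$. We identify functions on $\gamma$ with functions of $u\in\bT$, and functions on $[a,b]$ with even functions of $u$.

\subsection{The form $\cQ$}
A Lipschitz function $V$ on $\gamma$ splits as $V_{\rm in}+V_\out$. The two parts are analytic inside and outside $\gamma$, and $\|V_\out\|_\infty\le C\|V\|_{\rm Lip}$. For even $V,\tilde V$ we have $\cQ(V,\tilde V)-\cQ(\tilde V,V)=\frac1{2\pi i}\oint V\,d\tilde V=0$. Since $|s(u)|$ is even, we also have $V_{\rm in}(0)=\int V\rho\,dx$.

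For $\zeta\in\Omega$, the function $L_\zeta=\log(J(\zeta)-x)$ splits as $\log(c_1(\zeta-s))-\Lambda(s,\zeta)$. Hence
\begin{equation}\label{logs}
(L_\zeta)_\out=-\Lambda(\cdot,\zeta),\qquad\cQ(V,L_\zeta)=-V_\out(\zeta),\qquad\int L_\zeta\,\rho\,dx=\log(c_1\zeta).
\end{equation}

\subsection{Kernels and amplitudes}
Suppose $D_n(w)\ne0$. Let $\sK_n(x,y)$ be the polynomial of degree $<n$ in $x$ and in $y^\theta$ such that $\int\sK_n(x,y)x^{k\theta}w(x)dx=y^{k\theta}$ for $0\le k<n$. For $u,v\in(0,\pi)$ put
\[
K_n(u,v)=\frac{|s(v)|^n}{|s(u)|^n}\,\sK_n(x(u),x(v))\,w(x(v))\,|x'(v)|.
\]
If $h=1+g$, then $D_n(wh)=D_n(w)\det(1+K_ng)$. When this is nonzero, the kernel of $wh$ is $(1+K_ng)^{-1}K_nh$.

If $a>0$, set $\ell=1$ and $\bI=\bT$. If $a=0$, set $\ell=n^{-\delta}$ with a small $\delta>0$, and $\bI=\{\ell\le|u|\le\pi-\ell\}$. A function on $\bI$ or $\bI^2$ is \emph{moderate} if, for each $k$, its $C^k$ norm is $O(\ell^{-M_k})$. It is \emph{small} if $n$ times it is moderate. All exponents $M_k,M,\dots$ below are independent of $\delta$ and of the polynomial $p$ introduced later.

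We use four operators.
\begin{itemize}
\item $\cC\phi=\phi_\out$ is the Cauchy projection on $L^2(\gamma)$. Off the diagonal its kernel is $s'(v)/(2\pi i(s(u)-s(v)))$.
\item $P$ is the projection onto the negative Fourier modes on $\bT$.
\item $\Pi_n$ is the orthogonal projection of $L^2(0,\pi)$ onto the span of $\cos ku$, $0\le k<n$.
\item $(U\phi)(u)=e^{inu}\phi(u)+e^{-inu}\phi(-u)$ for $u\in(0,\pi)$. Thus $UEU^*$ has kernel $\sum_{\sigma,\tau=\pm}e^{in(\sigma u-\tau v)}E(\sigma u,\tau v)$.
\end{itemize}
Off the diagonal, $\Pi_n$ and $UPU^*$ have the same kernel.

Let $A$ and $1/A$ be moderate, so that $A\cC A^{-1}-P$ has a moderate kernel. We say that $w$ \emph{has amplitude} $A$ if, for $u,v\in\bI\cap(0,\pi)$,
\begin{equation}\label{ampl}
K_n=\Pi_n+U(A\cC A^{-1}-P+\cE)U^*\qquad\text{with $\cE$ small.}
\end{equation}
We say that $A$ \emph{carries the charges} $(\zeta_i,q_i)$ if $\frac d{du}\log\big(A\sqrt{J'}\prod_i(s-\zeta_i)^{-q_i}\big)$ is odd. Multiplying $A$ by a function of $x$ does not change the charges. We then put
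\[
\fG(V)=\tfrac12\cQ(V,V)-\sum_iq_iV_\out(\zeta_i).
\]
In our applications, the charges lying on $\bI$ are $(s_a,-\frac12)$ and $(s_b,-\frac12)$ if $a>0$, and there are none if $a=0$. We assume this in the next lemma.

\begin{lemma}\label{ins}
Let $w$ have amplitude $A$, carrying the charges $(\zeta_i,q_i)$. Let $V$ be even, smooth, moderate, supported in $\bI$, and of bounded Lipschitz norm. Then $we^V$ has amplitude $Ae^{-V_\out}$, and
\[
\log\frac{D_n(we^V)}{D_n(w)}=n\int V\rho\,dx+\fG(V)+O(n^{-1}\ell^{-M}).
\]
\end{lemma}

\begin{proof}
Put $h=e^V$ and $g=h-1$. Write $\simeq$ for equality up to a term $U\cE U^*$ with $\cE$ small. Since $Ue^{ilu}=2\cos((n+l)u)$, for moderate kernels $E,E'$ we have
\begin{align*}
\Pi_ng(1-\Pi_n)&\simeq UPg(1-P)U^*,&\Pi_ng\,UEU^*&\simeq UPgEU^*,\\
UEU^*g\,UE'U^*&\simeq UEgE'U^*,&UEU^*g\,\Pi_n&\simeq UEgPU^*.
\end{align*}
Indeed, the discarded terms contain only Fourier coefficients of moderate functions at indices of modulus at least $n$.

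Next, we have the identity
\[
(1+\cC g)\,e^{-V_\out}\cC e^{V_\out}=\cC h.
\]
To see it, note that both sides agree on the range of $\cC$ and vanish on $h^{-1}\ker\cC=e^{-V_\out}\ker\cC$. Conjugate this identity by $A$ and use the four rules above. With $\tilde A=Ae^{-V_\out}$ and $\tilde K=\Pi_n+U(\tilde A\cC\tilde A^{-1}-P)U^*$, we obtain
\[
(1+K_ng)\tilde K=K_nh+U\cE U^*\qquad\text{with $\cE$ small.}
\]
Therefore $(1+K_ng)(1-\tilde Kg/h)=1-U\cE U^*g/h$, and the right side is invertible by a Neumann series. As $K_n$ has finite rank, $1+K_ng$ is invertible. The kernel of $wh$ differs from $\tilde K$ by
\[
-(1-\tilde Kg/h)(1-U\cE U^*g/h)^{-1}U\cE U^*\simeq0.
\]
This proves the first claim.

For the second, $\partial_t\log D_n(we^{tV})=\operatorname{Tr}(K_n^tV)$, where $K_n^t$ is the kernel of $we^{tV}$ and has amplitude $A_t=Ae^{-tV_\out}$. Up to errors $O(n^{-1}\ell^{-M})$, we have
\[
\operatorname{Tr}(\Pi_nV)=(n-\tfrac12)\int V\rho\,dx+\tfrac14\big(V(a)+V(b)\big),
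\]
and the terms with $\sigma\ne\tau$ in \eqref{ampl} do not contribute. The kernel of $A_t\cC A_t^{-1}-P$ equals $\frac1{2\pi i}(\log(A_t/\sqrt{s'}))'+\frac1{4\pi}$ on the diagonal. The function $s'(u)J'(s(u))=x'(u)$ has an odd logarithmic derivative. So, up to the same error,
\[
\operatorname{Tr}(K_n^tV)=n\int V\rho\,dx+t\cQ(V,V)+\frac{V(a)+V(b)}4+\sum_i\frac{q_i}{2\pi i}\,\mathrm{p.v.}\!\oint_\gamma\frac{V\,ds}{s-\zeta_i}.
\]
The $i$-th summand is $-q_iV_\out(\zeta_i)$, plus $\frac12q_iV(J(\zeta_i))$ if $\zeta_i\in\gamma$. These extra terms cancel $\frac14(V(a)+V(b))$. It remains to integrate over $t\in[0,1]$.
\end{proof}

\begin{remark}\label{toep}
The lemma applies to $\Pi_n$ itself, which is the case $\theta=1$, $A=1$. The proof also applies to the projection $S_n$ of $L^2(\bT)$ onto the modes $|k|<n$, for any $V\in C^\infty(\bT)$. One replaces $U$ by $(\phi_+,\phi_-)\mapsto e^{inu}\phi_++e^{-inu}\phi_-$, and the result is the strong Szeg\H o theorem with the usual asymptotic inverse. In both cases the limiting objects depend continuously on $V\in C^\infty$.
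\end{remark}

\section{The reference weight for $a>0$}\label{pos}

In this section
\[
w_*(x)=\frac1{\sqrt{(x-a)(b-x)}},\qquad F(s)=\frac{\sqrt{(J(s)-a)(J(s)-b)}}{sJ'(s)}.
\]
The function $F$ is analytic and nonzero on $\overline\Omega$, and $F(\infty)=1$.

\begin{proposition}\label{refpos}
The weight $w_*$ has amplitude $F$, which carries the charges $(s_*,\frac{1-\theta}2)$, $(s_a,-\frac12)$ and $(s_b,-\frac12)$. Moreover,
\[
D_n(w_*)=\tfrac12(2\pi)^n(c_1c_0^\theta)^{n(n-1)/2}e^{\mathcal B}\big(1+O(n^{-1})\big),
\]
where
\[
\mathcal B=\frac14\log\frac{4\sqrt{rab}}{b-a}+\frac1{12}\log\frac{s_b-s_a}{2\sqrt r\,\kappa(\kappa-1)}+\frac{r+\theta}{12}\log\frac\kappa{\kappa-1}.
\]
\end{proposition}

\begin{proof}
The charges are read off from
\[
\frac{J'}J=\frac{(s-s_a)(s-s_b)}{s(s+1)(s+\kappa)},\qquad\frac{s+1}s=\Big(\frac J{c_1(s+\kappa)}\Big)^\theta.
\]

\emph{The kernel.} The involution $\iota(s(u))=s(-u)=e^{-2iu}s(u)$ is analytic near $\gamma$ and preserves $J$. Let $d\nu=w_*dx/\pi$ and $\varpi=ds/(2\pi isF)$. Then $\iota^*\varpi=-\varpi$ and $\int\phi\,d\nu=\oint_\gamma\phi\,\varpi$.

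Fix a small $\delta_0>0$. The curve $\Gamma=s(\bT-i\delta_0)$ surrounds $\gamma$, and $\epsilon_n=(s^nF)\circ\iota/(s^nF)$ is $O(e^{-2\delta_0n})$ on $\Gamma$. Let $y=x(v)$ with $|\im v|\le\delta_0/2$, and put $\ts_\pm=s(\pm v)$. For $s$ inside $\Gamma$, consider the equation
\[
\cG(s)=\frac12\sum_\pm\frac{\ts_\pm^{\,1-n}}{s-\ts_\pm}-\frac1{2\pi i}\oint_\Gamma\frac{\epsilon_n(\xi)\,\cG(\iota\xi)}{\xi-s}\,d\xi.
\]
It is solved by contraction in $L^\infty(\iota\Gamma)$. The integral term is $O(e^{-2\delta_0n}\max_\pm|\ts_\pm|^{-n})$.

Put $\mathsf k=s^nF\cG+(s^nF\cG)\circ\iota$. This function is $\iota$-invariant, and the residues of $\mathsf k\varpi$ at $\ts_\pm$ cancel. By the equation, $\mathsf k=s^nF(\cG+\epsilon_n\,\cG\circ\iota)$ continues analytically outside $\Gamma$, where it is $O(s^{n-1})$. Hence $\mathsf k$ is a polynomial in $x=J(s)$ of degree $<n$.

For $0\le k<n$, the function $x^{k\theta}=\big(\frac{s+1}s(c_1s+c_0)^\theta\big)^k$ is analytic inside $\Gamma$ apart from a pole of order $k$ at $0$. So
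\[
\int\mathsf k\,x^{k\theta}d\nu=\frac1{2\pi i}\Big(\oint_\Gamma+\oint_{\iota\Gamma}\Big)s^{n-1}\cG\,x^{k\theta}ds=y^{k\theta},
\]
with both contours counterclockwise. Thus $\mathsf k=\mathsf k(x,y)$ is the reproducing kernel of $\nu$. The explicit part of $\cG$ gives the main term in \eqref{ampl} with $A=F$. The remainder is exponentially small in a complex neighborhood of $\bT^2$, hence in every $C^k$ norm.

\emph{A differential identity.} Translating the interval gives
\[
(\partial_a+\partial_b)\log D_n(w_*)=\int\partial_y\mathsf k(x,y)\big|_{y=x}\,d\nu(x).
\]
The form $\omega=\frac1{2\pi i}\big(2s^{n-1}\cG-\frac{J'}{J-y}\big)ds$ is holomorphic in $(s,y)$ near $\gamma\times[a,b]$, and $\mathsf k\varpi=\frac12(\omega-\iota^*\omega)$. So the last integral equals $\oint\partial_y\omega|_{y=J(s)}$.

We evaluate it on $s(\bT+i\delta_0/2)$, which lies inside $\gamma$. There, up to exponentially small terms,
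\[
\omega=\frac1{2\pi i}\Big(\frac{(s/\ts)^{n-1}}{s-\ts}-\frac{J'(s)}{J(s)-y}\Big)ds,
\]
where $\ts$ is the preimage of $y$ near $s$. A Taylor expansion gives
\[
\partial_y\omega\big|_{y=J(s)}=-\frac1{2\pi i}\Big(\frac{n(n-1)}{2s^2J'}+\frac{\{J,s\}}{6J'}\Big)ds,
\]
where $\{J,s\}$ is the Schwarzian derivative. The bracket is analytic on $\overline\Omega\setminus\{s_a,s_b\}$ and is $O(s^{-2})$ at infinity. Hence, for some $c'>0$,
\begin{equation}\label{diffid}
(\partial_a+\partial_b)\log D_n(w_*)=\sum_{e=s_a,s_b}\frac1{J(e)}\Big(\frac{n(n-1)}2X_e+Y_e\Big)+O(e^{-c'n}),
\end{equation}
where $X_e=J(e)\operatorname{Res}_e\frac1{s^2J'}$ and $Y_e=J(e)\operatorname{Res}_e\frac{\{J,s\}}{6J'}$. (Residues of the second kind define the Bergman tau function; compare \cite{EKK} for the two-matrix model.)

\emph{Integration.} Let $e'$ be the other critical point, $d=e-e'$ and $\mu=e(e+1)$. Then
\[
e+\kappa=\theta\mu,\qquad4\mu=(d+r)^2-1,\qquad d^2=(1-r)^2+4r\kappa.
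\]
Write $J'/J=(s-e)\exp\chi(s)$. Laurent expansion gives
\begin{gather*}
X_e=\frac{\theta(e+1)^2}d,\\
Y_e=\frac18+\frac{3\chi''(e)-\chi'(e)^2}{24\exp\chi(e)}=\frac18+\frac{e+\kappa}6\Big(\frac1d+\frac r{d^2}-\frac\mu{d^3}+\frac{1-rd}{2d\mu}\Big).
\end{gather*}
Summing over the two signs of $d$, we find
\begin{gather*}
\sum_eX_e=1+\theta,\qquad\sum_e\frac{X_e}{e+\kappa}=\frac\theta\kappa,\qquad\sum_eY_e=\frac14,\\
\sum_e\frac{Y_e-\frac18}{e+\kappa}=\frac r{6d^2}+\frac{r+\theta-1}{12\kappa}-\frac{r+\theta+1}{12(\kappa-1)}.
\end{gather*}
In the coordinates $(c_1,\kappa)$ we have $d\log J(e)=d\log c_1+d\kappa/(e+\kappa)$. The four identities therefore say that
\[
\sum_eX_e\,d\log J(e)=d\log(c_1c_0^\theta),\qquad\sum_eY_e\,d\log J(e)=d\big(\mathcal B+\tfrac14\log(b-a)\big).
\]
So the sum in \eqref{diffid} equals $(\partial_a+\partial_b)\big(\frac{n(n-1)}2\log(c_1c_0^\theta)+\mathcal B\big)$.

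Now translate $[a,b]$ by an amount running from $0$ to $n^4$. As $\kappa\to\infty$, the function $(J(\sqrt{r\kappa}\,s)-c_0)/(c_0\sqrt{r/\kappa})$ tends to $s+1/s$. Hence the error in \eqref{diffid} is uniform along the way. On the final interval,
\[
\frac{x_k^\theta-x_j^\theta}{x_k-x_j}=\theta b^{\theta-1}\big(1+O(n^{-4})\big),\qquad c_1c_0^\theta=\theta b^{\theta-1}\Big(\frac{b-a}4\Big)^2\big(1+O(n^{-4})\big),
\]
and $\mathcal B=O(n^{-4})$. The Hankel determinant of $w_*$ is $\frac12(2\pi)^n(\frac{b-a}4)^{n(n-1)}$. So the claimed formula holds on the final interval, and by \eqref{diffid} it holds on the original one.
\end{proof}

\section{The reference weight for $a=0$}\label{zero}

By scaling we take $b=1$. Write $\alpha=\alpha_0$, $\lambda=\alpha_{m+1}$, $c=c_0=c_1$, and $w_*(x)=x^\alpha(1-x)^\lambda$.

\begin{proposition}\label{refzero}
\emph{(a)} Formula \eqref{asym} holds for $w_*$, with error $O(n^{-1})$.

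\emph{(b)} The weight $w_*$ has an amplitude carrying the charges $(-1,\hat\alpha)$ and $(s_b,\lambda)$.

\emph{(c)} There is $R_0>1$ with the following property. If $p$ is a fixed polynomial whose zeros $z_l=J(\zeta_l)$ are simple and satisfy $|z_l|>R_0$, then both conclusions of Lemma \ref{ins} hold for $w=w_*$ and $V=\log p$. The new amplitude carries the additional charges $(\zeta_l,1)$.
\end{proposition}

\subsection{Exact formulas and proof of (a)}
The formulas in this subsection are of a known type \cite{FW,FI}; we indicate their derivation. Put
\[
B_n(z)=\frac{\Gamma(z+\alpha+1)}{\Gamma(z+\alpha+\lambda+n+1)}\prod_{j=0}^{n-1}(z-j\theta).
\]
Use the basis $(1-x)^j$. It shows that the transform $f\mapsto\int_0^1x^zfw_*\,dx$ maps the polynomials of degree $<n$ onto the polynomials of degree $<n$ multiplied by the gamma quotient in $B_n$. Hence the monic polynomial $P_k$ of degree $k$ that is orthogonal to $x^{j\theta}$, $j<k$, satisfies
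\begin{equation}\label{mellin}
\int_0^1x^zP_kw_*\,dx=\frac{e_kB_k(z)}{z+\alpha+\lambda+k+1},\qquad e_k=\frac{\Gamma(\lambda+k+1)}{\prod_{j<k}(\alpha+\lambda+k+1+j\theta)}.
\end{equation}
Lagrange interpolation and Mellin inversion give
\begin{equation}\label{double}
xw_*(x)\sK_n(x,y)=\frac1{(2\pi i)^2}\int_\Sigma dz\oint_{\Sigma'}d\tilde z\,\frac{x^{-z}y^{\tilde z}B_n(z)}{B_n(\tilde z)(z-\tilde z)}.
\end{equation}
Here $\Sigma$ is a Hankel loop from $-\infty$ around the points $-\alpha-1-j$, and $\Sigma'$ is a disjoint loop around the points $j\theta$, $0\le j<n$. Both are counterclockwise.

Setting $z=k\theta$ in \eqref{mellin} and multiplying over $k<n$, we get
\begin{align*}
D_n(w_*)&=\prod_{k=0}^{n-1}\frac{\theta^kk!\,\Gamma(\lambda+k+1)\Gamma(k\theta+\alpha+1)}{\Gamma(k\theta+\alpha+\lambda+n+1)}\\
&=\theta^{n(n-1)/2}\,\frac{G(n+1)G(n+1+\lambda)}{G(1+\lambda)}\,\frac{\Gamma_2(\alpha+1)\,\Gamma_2(\alpha+\lambda+1+n+n\theta)}{\Gamma_2(\alpha+1+n\theta)\,\Gamma_2(\alpha+\lambda+1+n)}.
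\end{align*}
We used $\Gamma_2(x)/\Gamma_2(x+\theta)=\Gamma(x)/\sqrt{2\pi}$. As $X\to+\infty$, the Mellin representation of the double zeta function gives
\begin{multline*}
\theta\log\Gamma_2\big(X+y+\tfrac{1+\theta}2\big)=X^2\big(\tfrac34-\tfrac12\log X\big)-yX(\log X-1)\\
-\big(\tfrac{y^2}2-\tfrac{1+\theta^2}{24}\big)\log X+O(X^{-1}).
\end{multline*}
Combine this with the expansion of $G$ and with the values
\[
\Lambda(-1,s_b)=\log\frac c{s_bJ''(s_b)}=-r\log(1+\theta).
\]
This proves (a).

\subsection{Saddle point analysis and proof of (b)}
Put
\[
\cL(Z)=\log\frac Z{Z+1}+r\log\frac Z{Z-\theta},\qquad\phi(Z)=Z\cL(Z)+\log\frac{Z-\theta}{Z+1}.
\]
Then $\phi'=\cL$ and $\cL'=-(1+\theta)/(Z(Z+1)(Z-\theta))$. The Schwarz--Christoffel map $\cL$ sends the upper half plane conformally onto the strip $-\pi r<\im\cL<\pi$ slit along $[0,\infty)$. By Stirling's formula,
\[
B_n(nZ)=\frac{n^{-\lambda}e^{n\phi(Z)}Z^{\alpha+1}}{(Z+1)^{\alpha+\lambda+1/2}(Z-\theta)^{1/2}}\Big(1+O\Big(\frac1{n\operatorname{dist}(Z,(-\infty,\theta])}\Big)\Big).
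\]
With the reflection formula we also get $|B_n(nZ)|^{\pm1}\le(n+n|Z|)^Me^{\pm n\re\phi(Z)}$. For the upper sign this holds at distance at least a fixed power of $\ell$ from $(-\infty,0]$. For the lower sign it holds at such a distance from $(-\infty,-1]\cup[0,\theta]$.

Under the substitution $Z=\theta(s+1)/(1-\theta s)$ we have $e^{\cL(Z)}=J(s)$ and $(Z-\theta)/(Z+1)=\theta s$. Let $x=x(u)$ with $\ell\le u\le\pi-\ell$. The phase $H_x(Z)=\phi(Z)-Z\log x$ then has exactly one critical point $Z_x$ in the upper half plane. It corresponds to $s(u)$, and $H_x(Z_x)=\log(\theta s(u))$. The numbers $|Z_x|$, $\im Z_x$ and $|\cL'(Z_x)|$ lie between fixed powers of $\ell$.

\emph{Contours.} On the real axis, $\im H_x$ equals $\pi(1+Z)$ on $[-1,0]$, equals $\pi(1-rZ)$ on $[0,\theta]$, and vanishes elsewhere. At infinity, $H_x=-Z\log x+O(1/Z)$. So the level set $\im H_x=u$ has four ends, namely
\[
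-\infty,\qquad u/\pi-1,\qquad\theta(1-u/\pi),\qquad+\infty.
\]
By the maximum principle it consists of four arcs joining $Z_x$ to these ends. Descent and ascent alternate, and $\re H_x\to-\infty$ at the first end. Thus the steepest descent path joins $\theta(1-u/\pi)$ to $-\infty$, and the steepest ascent path joins $u/\pi-1$ to $+\infty$.

We complete both paths by conjugation. The parts outside discs of radius $\ell^M$ about $Z_x$ and $\bar Z_x$ are called the \emph{tails}. By Koebe's theorem applied to $\cL$, we have $|H_x'|\ge\ell^{M'}$ on the tails. So on the tails $|\re(H_x-H_x(Z_x))|$ is at least $\ell^{M'}$ times the arclength from the saddle, after increasing $M'$. This estimate persists when $x$ moves in a complex disc of radius $\ell^{M''}$.

The values of $H_x$ on the descent path stay a power of $\ell$ away from its values on $(-\infty,0]$. Since $H_x$ is H\"older continuous up to the real axis, the path itself stays a power of $\ell$ away from $(-\infty,0]$. In the same way, the ascent path stays away from $(-\infty,-1]\cup[0,\theta]$. The bounds on $B_n^{\pm1}$ therefore apply along these paths.

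\emph{The double integral.} Let $(x,y)$ lie in such a complex neighborhood of a real point $(x_0,y_0)$. In \eqref{double}, move $\Sigma/n$ to the descent path of $x_0$, and $\Sigma'/n$ to the ascent path of $y_0$. The pole at $z=\tilde z$ adds the term
\[
\frac1{2\pi i}\int_{\Sigma\cap\operatorname{int}\Sigma'}(y/x)^z\,dz=\sum_{z_*\in\Sigma\cap\Sigma'}\pm\frac{(y/x)^{z_*}}{2\pi i\log(y/x)}.
\]
Moving the two paths by $O(n^{-2})$ does not affect our bounds. So we may place them on the edges of two dual square lattices of mesh $n^{-2}$. Then the number of crossings and the integral of $|z-\tilde z|^{-1}$ are polynomially bounded on bounded sets. Consequently, every contribution involving a tail is exponentially small relative to $|s(u)/s(v)|^n$, where $y=x(v)$.

Suppose first that $x_0$ and $y_0$ are a fixed power of $\ell$ apart, and take the discs disjoint. Each crossing then lies on a tail, and Laplace's method applies to the four pairs of saddles. We have
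\[
Z-\tilde Z=\frac\theta{1+\theta}(Z+1)(\tilde Z+1)(s-\ts).
\]
Hence, with $s=s(\sigma u)$ and $\ts=s(\tau v)$,
\begin{equation}\label{Kasy}
xw_*(x)\sK_n(x,y)=\sum_{\sigma,\tau=\pm}\Big(\frac s\ts\Big)^n\Big[\frac{A(s)\tilde A(\ts)}{s-\ts}+O(n^{-1}\ell^{-M})\Big].
\end{equation}
Here $A,\tilde A$ are independent of $n$. Up to a nonzero constant factor on each half of $\gamma$,
\[
A(s)=\frac{Z^{\alpha+1}\cL'(Z)^{-1/2}}{(Z+1)^{\alpha+\lambda+3/2}(Z-\theta)^{1/2}}=(s+1)^{\alpha+3/2}(s-r)^{\lambda-1/2}.
\]

Near the diagonal we take $y_0=x_0$. The terms with $\sigma\ne\tau$ are treated as before. Let $T_\sigma$ be the double integral over the two arcs in one disc, plus the term from their crossing. It is unchanged when the arcs are deformed in the disc with fixed endpoints. The function $\log(y/x)T_\sigma$ is analytic and equals $\sigma/(2\pi i)$ at $y=x$.

When $|\log(y/x)|$ equals a suitably high power of $\ell$, we move each arc through its own saddle. The crossing is then a power of $\ell$ away from one of the saddles, and Laplace's method gives the corresponding term of \eqref{Kasy}. By the maximum principle, applied to $\log(y/x)(\ts/s)^nT_\sigma$, this extends to all smaller $|\log(y/x)|$. Comparing the poles at $y=x$ gives
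\[
A(\ts)\tilde A(\ts)=\frac{y\,s'(\tau v)}{2\pi i\,|x'(v)|},
\]
and it shows that the error in \eqref{Kasy} is analytic across the diagonal.

By Cauchy's estimates and a partition of unity, the errors in \eqref{Kasy} are small on $\bI^2$. So $w_*$ has amplitude $A/(xw_*)$. The charges follow from $J'=J(s-r)/(s(s+1))$ and $s^{-1}=(J/c)^\theta(s+1)^{-1-\theta}$. This proves (b).

\subsection{Polynomial factors and proof of (c)}
Stirling's formula gives $e_k=\mathrm{const}\cdot k^{\lambda+1/2}(c/\theta)^k(1+O(1/k))$. Inverting \eqref{mellin} along the descent path, we get for $n/2\le k\le2n$
\begin{equation}\label{Pin}
xw_*(x)P_k(x)=\gamma_0c^k\sum_\sigma s^k\,[A(s)+\text{small}],
\end{equation}
with the same $A$ as in \eqref{Kasy} and a constant $\gamma_0\ne0$.

To treat large arguments, rewrite \eqref{mellin} as the Rodrigues formula
\[
P_k(z)=\mathrm{const}\oint\frac{t^{\alpha}}{t^\theta-1}\Big(\frac{1-zt}{1-z}\Big)^\lambda\Big(\frac{t^\theta(1-zt)}{t^\theta-1}\Big)^kdt,
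\]
where the contour surrounds $t=1$. For $z=J(\zeta)$ there is a saddle at $t^\theta=(1+\theta)\zeta/(\zeta+1)$. At this point $1-zt=(1-\theta\zeta)/(1+\theta)$, and the last bracket equals $-\zeta$. The second derivative of its logarithm with respect to $\log t$ is $\theta(1+\theta)(\zeta+1)/(\theta\zeta-1)$.

In the limit $z=\infty$, the modulus of the bracket divided by $z$ has a unique, nondegenerate maximum on the contour $|1-t^{-\theta}|=\theta/(1+\theta)$, attained at the saddle. So Laplace's method applies uniformly for $|z|>R_0$, if $R_0$ is large. Since $P_k$ is monic, we get
\begin{equation}\label{Pout}
P_k(z)=(c\zeta)^kF_0(\zeta)\big(1+O(1/k)\big),
\end{equation}
where
\begin{align*}
F_0(\zeta)&=\Big(\frac\zeta{\zeta+1}\Big)^{r(\alpha+1)}\Big(\frac{c(\zeta-r)}{J(\zeta)-1}\Big)^\lambda\Big(\frac{\zeta+1}{\zeta-r}\Big)^{1/2}\\
&=\exp\big(\hat\alpha\Lambda(\zeta,-1)+\lambda\Lambda(\zeta,s_b)+\tfrac12\Lambda(\zeta,\zeta)\big).
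\end{align*}

We may take $p=\prod_{l=1}^d(z_l-x)$. Christoffel's formula reads
\[
\frac{D_n(w_*p)}{D_n(w_*)}=\frac{\det(P_{n+i-1}(z_l))_{i,l=1}^d}{\prod_{l<l'}(z_{l'}-z_l)}.
\]
By \eqref{Pout} and \eqref{logs}, the right side is $\exp\big(n\int\log p\,\rho\,dx+\fG(\log p)+O(1/n)\big)$. This is the required formula for the determinant.

For the kernel, write $\sK_{k+1}-\sK_k=P_k(x)Q_k(y)$. In a fixed compact subinterval of $(0,1)$ we can choose $x$ so that the two terms of \eqref{Pin} do not cancel. Then \eqref{Kasy} gives
\[
Q_k(y)=\gamma_0^{-1}c^{-k}\sum_\tau\ts^{-k-1}[\tilde A(\ts)+\text{small}].
\]
By \eqref{Kasy} and the Bernstein--Walsh inequality, $\sK_{\lceil n/2\rceil}(z,y)$ and its $v$-derivatives are $O((C|z|)^{n/2})$. This is negligible if $R_0$ is large. Summing the geometric series over $n/2\le k<n$ yields
\begin{equation}\label{Kout}
\sK_n(z,y)=\gamma_0^{-1}F_0(\zeta)\sum_\tau\Big(\frac\zeta\ts\Big)^n\Big[\frac{\tilde A(\ts)}{\zeta-\ts}+\text{small}\Big].
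\end{equation}

The kernel $\sK_n^p$ of $w_*p$ satisfies
\[
p(x)\sK_n^p(x,y)=\sK_n(x,y)-\sum_{i=0}^{d-1}P_{n+i}(x)\mu_i(y),
\]
where the $\mu_i$ are chosen so that the right side vanishes at each $x=z_l$. By \eqref{Pout}, this linear system is a Vandermonde system up to $O(1/n)$. By \eqref{Pin} and \eqref{Kout}, its effect on \eqref{Kasy} is to subtract from $1/(s-\ts)$ its interpolation polynomial at the nodes $s=\zeta_l$, up to small terms. What remains is
\[
\frac1{s-\ts}\prod_l\frac{s-\zeta_l}{\ts-\zeta_l}.
\]
So the amplitude is multiplied by $\prod_l(s-\zeta_l)/p$. By \eqref{logs}, this is a constant times $e^{-(\log p)_\out}$, which proves (c).\qed

\section{Proof of Theorem \ref{main}}\label{proof}

Let $w_*$ be the reference weight of Section \ref{pos} or \ref{zero}, and define $\fG$ with its charges. In view of the last step, we allow $|\re\beta_j|$ to exceed $\frac12$ slightly, keeping $\re q_j^\pm>-1$. Put $\delta_n=n^{-1+\varepsilon}$ and $\mathcal N_n=e^{C_1n^2+C_2n}n^{C_3}$.

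\subsection{Decomposition of the weight}
The index $j$ runs over $1,\dots,m$. If $a>0$, it also takes the \emph{edge} values $0$ and $m+1$, for which we set $q_j^\pm=\alpha_j+\frac12$. Define
\[
\varphi_j(u)=(1-e^{i(u-u_j)})^{q_j^+}(1-e^{-i(u-u_j)})^{q_j^-}.
\]
Let $\chi_j$ be smooth cutoffs with small disjoint supports, equal to $1$ near $u_j$, and even for the edge values. On $[0,\pi]$ put $\log h=\sum_j\chi_j\log\varphi_j$. Then $w=w_*e^Vh$, where $V$ is smooth. If $a>0$, we set $w_1=w_*e^V$ and $V_2=0$.

If $a=0$, fix a large integer $N$. Let $p_0$ be the polynomial of degree $<2N$ with $p_0-e^{V/k}=O(x^N(1-x)^N)$. It tends to $1$ as $k\to\infty$, so we can fix $k$ with $|p_0-1|<\frac12$ on $|z|\le R_0$. For small $\mu\ne0$, the polynomial
\[
p=p_0^k+\mu x^{2Nk}(1-x)^N
\]
has simple zeros, all in $|z|>R_0$, and $V-\log p=O(x^N(1-x)^N)$. The same $k$ and $\mu$ work for nearby parameters, so our estimates are uniform on compact sets.

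With a cutoff at scale $\ell$, write $V=\log p+V_1+V_2$. Here $V_1$ satisfies the hypotheses of Lemma \ref{ins}. The function $V_2$ is supported within distance $2\ell$ of $u=0,\pi$, and $\|V_2\|_\infty=O(\ell^N)$, $\|V_2\|_{\rm Lip}=O(\ell^{N-1})$. We set $w_1=w_*pe^{V_1}$.

Only finitely many derivatives will be needed. We first choose $\delta$ so small that all small terms are $O(\delta_n)$ in the relevant norms, and then we choose $N$ large. In both cases, Lemma \ref{ins} and Proposition \ref{refpos} or \ref{refzero} give
\begin{equation}\label{w1}
D_n(w_1)=D_n(w_*)\exp\Big(n\int V\rho\,dx+\fG(V)+O(\delta_n)\Big).
\end{equation}
Near the supports of the $\chi_j$, the kernel $K_n$ of $w_1$ has the form \eqref{ampl} with error $O(\delta_n)$. Its amplitude there is that of $w_*$ times $e^{-V_\out}$, which is independent of $n$.

\subsection{Localization}
Take one copy of $\bT$ for each $j$. For $1\le j\le m$ we use $L^2(\bT)$ with the projection $S_n$. For an edge we use the even functions, on which $S_n$ restricts to $\Pi_n$. Let $S$ be the direct sum of these projections.

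On the $j$-th circle, regard $h$ as the function $\exp(\chi_j\log\varphi_j)$. We factor it as $h=h_1h_2$, where $h_1=\exp((\chi_j-1)\log\varphi_j)$ is smooth and $h_2=\varphi_j$. Put $g_i=h_i-1$. The determinant $\det(1+K_n(h-1))$ depends only on the kernel on the support of $h-1$. Hence
\[
\frac{D_n(w_1h)}{D_n(w_1)}=\det\big(1+(S+E)(h-1)\big),\qquad E=\tilde\chi(K_n-S)\tilde\chi,
\]
where $\tilde\chi$ is a smooth cutoff equal to $1$ on that support.

Write each Fourier index as $k=\sigma n+l$, where $\sigma=\pm$ is the sign of $k$, and put $\langle k\rangle=1+|l|$. We view all matrices as indexed by $(\sigma,l)$ and by the circle, extending them by zero. A matrix is \emph{localized} if its entries are $O(\langle k\rangle^{-M}\langle k'\rangle^{-M})$ for every $M$. It is \emph{tempered} if they are $O(\langle k\rangle^M\langle k'\rangle^M)$ for some $M$.

By \eqref{ampl}, every block of $E$ is a sum of smooth kernels multiplied by $e^{\pm inu\pm inv}$. So $E$ converges at rate $\delta_n$ as a localized matrix. By Remark \ref{toep}, the same is true of
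\[
E_1=(1+Sg_1)^{-1}(S+E)h_1-S,\qquad E_2=(1+Sg_1)^{-1}Eg_1.
\]
Since $h-1=g_1+h_1g_2$, we have
\[
(1+Sg_1)^{-1}\big(1+(S+E)(h-1)\big)=1+Sg_2+E_1g_2+E_2.
\]
Multiply on the right by $(1+Sg_2)^{-1}=1-SR$, where $R=g_2(1+Sg_2)^{-1}$. We obtain
\begin{equation}\label{fact}
\frac{D_n(w_1h)}{D_n(w_1)}=\det(1+Sg_1)\det(1+Sg_2)\det(1+X_n),
\end{equation}
with $X_n=E_2+(E_1-E_2S)R$. The symbol $g_2$ is only integrable. However, each factor has the form identity plus a smoothing operator, so the computation is valid on the Sobolev space $H^1$.

By Remark \ref{toep}, the first factor in \eqref{fact} is $e^{n\int\log h\,\rho\,dx}$ times a constant, up to a relative error $O(1/n)$. The second is $\prod_jT_{n,j}$, where, up to a relative error $O(1/n)$,
\begin{equation}\label{local}
T_{n,j}=\begin{cases}(2n)^{q_j^+q_j^-}\dfrac{G(1+q_j^+)G(1+q_j^-)}{G(1+\alpha_j)},&1\le j\le m,\\[10pt]
n^{(q^2-q)/2}\,2^{q-q^2/2}\,\dfrac{(2\pi)^{q/2}G(\frac12)}{G(1+\alpha_j)},&\text{at an edge, with }q=\alpha_j+\frac12.\end{cases}
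\end{equation}
The first line follows from \eqref{pure}. The second is a quotient of two Jacobi--Selberg integrals; compare \cite[Theorem 1.20]{DIK}.

For the third factor we use Lemma \ref{model}. Translation by $u_j$ multiplies the $(k,k')$ entry of $R$ by $e^{-i(k-k')u_j}$. For $1\le j\le m$, put
\[
\xi_j=n^{2\beta_j-1}e^{2inu_j},\qquad\xi_j'=n^{-2\beta_j-1}e^{-2inu_j},\qquad\Xi=1+\sum_j(|\xi_j|+|\xi_j'|).
\]
The product of a localized and a tempered matrix has summable entries after conjugation by a fixed power of $\langle k\rangle$. After this conjugation, in trace norm,
\[
X_n=X_\infty+\sum_{j=1}^m(\xi_jY_j+\xi_j'Y_j')+O(\delta_n\Xi),
\]
where $Y_j,Y_j'$ are independent of $n$ and have rank at most one. Together with \eqref{w1}--\eqref{local}, this gives
\begin{equation}\label{poly}
D_n(w_1h)=\mathcal N_n\big(\Psi(\xi,\xi')+O(\delta_n\Xi^{2m+1})\big).
\end{equation}
Here $\Psi$ is a polynomial of degree at most one in each variable. Its coefficients are independent of $n$ and analytic in $\beta$.

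\subsection{Evaluation of the constant}
We show that $\Psi(0,0)=e^{C_4}$. For $\eta>0$, define $\varphi_j^\eta$ and $h^\eta$ by replacing $e^{\pm i(u-u_j)}$ with $e^{-\eta\pm i(u-u_j)}$. Identity \eqref{fact} holds for $h^\eta$ as well, and its left side is now given by Lemma \ref{ins}. By Remark \ref{toep}, the local determinants converge to
\[
T_j^\eta=(1-e^{-2\eta})^{-q_j^+q_j^-}\quad(1\le j\le m),\qquad T_j^\eta=(1-e^{-2\eta})^{-(q^2-q)/2}\quad\text{(edge)}.
\]
As $\eta\to0$, we have $h_1^\eta\to h_1$ in $C^\infty$. By Lemma \ref{model}, $R_\infty^\eta\to R_\infty$ entrywise, with a uniform tempered bound. So both $\det(1+X_\infty^\eta)$ and the constant in the first factor of \eqref{fact} are continuous at $\eta=0$. It follows that, up to a relative error $o(1)$,
\begin{equation}\label{renorm}
\mathcal N_n\Psi(0,0)=D_n(w_*)\,e^{n\int\log(w/w_*)\rho\,dx}\lim_{\eta\to0}e^{\fG(V+\log h^\eta)}\prod_j\frac{T_{n,j}}{T_j^\eta}.
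\end{equation}

The $j$-th interior singularity in \eqref{weight} can be written as
\[
i\pi\beta_j+q_j^+\log(t_j+i0-x)+q_j^-\log(t_j-i0-x).
\]
Let $L^\eta$ be obtained from $\log(w/w_*)$ by replacing $t_j\pm i0$ with $J(\zeta_j^\pm)$, where $\zeta_j^\pm=s(\pm u_j-i\eta)\in\Omega$. If $a>0$, we also replace each edge $t_j$ with $J(\zeta_j)$, where $\zeta_j=s(u_j-i\eta)$.

The functions $J(\zeta_j^\pm)-x(u)$ and $1-e^{-\eta\pm i(u-u_j)}$ have the same simple zero near $u_j$. At an edge, $J(\zeta_j)-x(u)$ and the product of the two factors have the same two zeros. Hence $V+\log h^\eta-L^\eta\to0$ in Lipschitz norm. By \eqref{logs} we may therefore replace $\fG(V+\log h^\eta)$ with $\fG(L^\eta)$, and \eqref{logs} evaluates the latter.

All terms of $\fG(L^\eta)$ converge, except those coupling two charges that tend to the same $t_j$. For $1\le j\le m$,
\[
\Lambda(\zeta_j^+,\zeta_j^-)=\log\big(\pi c_1\rho(t_j)\im s_j/\eta\big)+o(1).
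\]
This term, the two self-interactions, and $\log(T_{n,j}/T_j^\eta)$ add up to $\mathsf B_j+q_j^+q_j^-\log n$. If $a=0$, Proposition \ref{refzero}(a) now shows that $\Psi(0,0)=e^{C_4}$.

Let $a>0$. At an edge put $\lambda_j=c_1/(s_jJ''(s_j))$. Then
\[
\Lambda(\zeta_j,\zeta_j)=\log(\lambda_j/\eta)+o(1),\qquad\Lambda(\zeta_j,s_j)=\log(2\lambda_j/\eta)+o(1).
\]
These enter with the coefficients $q^2/2$ and $-q/2$. Together with $\log(T_{n,j}/T_j^\eta)$ they give
\[
\mathsf E(s_j,\alpha_j)+\big(\tfrac{\alpha_j^2}2-\tfrac18\big)\log n-\tfrac18\log\lambda_j+\tfrac14\log2\pi+\log G(\tfrac12).
\]
In the interactions with $W$ and with the interior charges, the inserted charge $\alpha_j+\frac12$ and the reference charge $-\frac12$ add up to $\alpha_j$. By Proposition \ref{refpos}, the terms not yet matched with $C_4$ are
\begin{multline*}
\mathcal B+\tfrac12\log\tfrac\pi2+2\log G(\tfrac12)-\tfrac18\log(\lambda_0\lambda_{m+1})-\tfrac14\log\frac{c_1(s_b-s_a)}{b-a}\\
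+\tfrac{1-\theta}4\big(\Lambda(s_*,s_a)+\Lambda(s_*,s_b)\big).
\end{multline*}
Substitute $\sqrt\pi\,G(\frac12)^2=2^{1/12}e^{3\zeta_{\rm R}'(-1)}$ and
\begin{gather*}
(s_b-s_a)^2=(1-r)^2+4r\kappa,\qquad ab=c_1^2\kappa^{1-r}(\kappa-1)^{1+r},\\
\lambda_0\lambda_{m+1}=\frac{r\kappa^r(\kappa-1)^{1-r}}{(s_b-s_a)^2},\qquad\Lambda(s_*,s_a)+\Lambda(s_*,s_b)=r\log\frac\kappa{\kappa-1}.
\end{gather*}
The sum becomes $\mathsf L-\mathsf E(s_a,\alpha_0)$. So $\Psi(0,0)=e^{C_4}$ in this case too.

\subsection{Removing the truncation}
For $a>0$ we have $w=w_1h$. For $a=0$ we have $w_1h=we^{-V_2}$. The product over $j<k$ in \eqref{Dn} is nonnegative, so
\begin{equation}\label{trunc}
|D_n(w)-D_n(w_1h)|\le Cn\ell^ND_n(|w|).
\end{equation}
If $w\ge0$, then \eqref{poly} and \eqref{trunc} prove \eqref{asym} for $w$. In general we apply this to $|w|$. It gives $D_n(|w|)\le n^{C'}|\mathcal N_n|$ for large $n$, with $C'$ independent of $N$. For $N$ large, the right side of \eqref{trunc} is then $O(|\mathcal N_n|/n)$. So \eqref{poly} holds with $D_n(w)$ on the left.

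If $\mathcal J=\emptyset$, all the $\xi_j,\xi_j'$ are $O(n^{-1+2\beta_{\max}})$, and \eqref{asym} follows.

\subsection{The case $\mathcal J\ne\emptyset$}
Let $\Psi_I$ be the coefficient of $\xi_I=\prod_{j\in I}\xi_j$ in $\Psi$. By \eqref{poly},
\[
D_n(w)=\mathcal N_n\Big(\sum_{I\subset\mathcal J}\Psi_I\xi_I+O(n^{-1+2\beta_{\max}+\varepsilon})\Big).
\]
For all $\beta$ in a small neighborhood of the given one, the same holds with error $o(1)$.

Fix $I$, and take $\beta$ in this neighborhood with $\re\beta_j>\frac12$ for $j\in I$ and $\re\beta_j<\frac12$ for $j\in\mathcal J\setminus I$. Then $D_n(w)/(\mathcal N_n\xi_I)\to\Psi_I$. On the other hand, \eqref{asym} applies to $\beta-\mathbf1_I$. Since $\int_{t_j}^b\rho\,dx=u_j/\pi$, it gives
\[
D_n(w)\sim(-1)^{n|I|}\mathcal D_n(\beta-\mathbf1_I)=\mathcal N_n\,\xi_I\,e^{C_4(\beta-\mathbf1_I)}.
\]
So $\Psi_I=e^{C_4(\beta-\mathbf1_I)}$ on an open set, and by analyticity in the whole neighborhood. This proves \eqref{BT}.\qed

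\section{Proof of Corollary \ref{cor}}\label{corproof}

Let $\mathsf w$ be the weight of the ensemble. Let $w$ be $\mathsf w$ with one added singularity at $t$, with parameters $\alpha,\beta$. Then
\[
\mathbb E\big[|\mathsf p_n(t)|^\alpha e^{2\pi i\beta N_n(t)}\big]=e^{i\pi n\beta}D_n(w)/D_n(\mathsf w).
\]
Theorem \ref{main} is uniform on a small polydisc around $\alpha=\beta=0$. By Cauchy's formula we may differentiate the logarithm of \eqref{asym} at the origin. The linear terms of $C_4$ are $\alpha\re\Theta-2i\beta\im\Theta$. The quadratic terms come from $\mathsf B_1$, using $\re\Lambda(s,s)=\log(c_1/|J'(s)|)$ and
\[
\log G(1+z)=\tfrac z2(\log2\pi-1)-\tfrac{1+\gamma_{\rm E}}2z^2+O(z^3).
\]
This gives the four formulas.\qed

\appendix
\section{The model problem}

Let $z=e^{iu}$ and $\varphi=(1-z)^q(1-1/z)^{q'}$, where $q$, $q'$ and $q+q'$ have real part $>-1$. The Fourier coefficients and the $N\times N$ Toeplitz determinant of $\varphi$ are \cite{BW}
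\begin{equation}\label{pure}
\begin{gathered}
\hat\varphi(k)=\frac{(-1)^k\,\Gamma(1+q+q')}{\Gamma(1+q-k)\Gamma(1+q'+k)},\\
\det(\hat\varphi(j-k))_{j,k=1}^N=\frac{G(1+q)G(1+q')}{G(1+q+q')}\,\frac{G(N+1)G(N+1+q+q')}{G(N+1+q)G(N+1+q')}.
\end{gathered}
\end{equation}
Put $\varphi^\eta=(1-e^{-\eta}z)^q(1-e^{-\eta}/z)^{q'}$. We use the indexing of Section \ref{proof}.

\begin{lemma}\label{model}
Let $g=\varphi-1$ and $R_n=g(1+S_ng)^{-1}$. As tempered matrices, and locally uniformly in $q,q'$,
\[
R_n=R_\infty+n^{q'-q-1}B+n^{q-q'-1}B'+O\big(n^{-1}+n^{|\re(q-q')|-2}\big).
\]
The matrices $R_\infty,B,B'$ are independent of $n$ and analytic in $q,q'$. The matrix $R_\infty$ lives on the blocks $(+,+)$ and $(-,-)$. The matrices $B$ and $B'$ have rank at most one and live on the blocks $(-,+)$ and $(+,-)$, respectively. The corresponding limits $R_\infty^\eta$ for $\varphi^\eta$ are uniformly tempered and tend entrywise to $R_\infty$ as $\eta\to0$.
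\end{lemma}

\begin{proof}
Consider the classical monic polynomials (see for example \cite{BC})
\[
\Phi_N(z)=\frac{N!}{(q+1)_N}\sum_{l=0}^N\frac{(q')_l}{l!}\frac{(q+1)_{N-l}}{(N-l)!}z^{N-l}.
\]
By \eqref{pure} and the Pfaff--Saalsch\"utz identity,
\[
\widehat{\varphi\Phi_N}(k)=(-1)^{k-N}\frac{\Gamma(1+q)\Gamma(1+q+q'+N)}{\Gamma(1+q+N)}\,\frac{k(k-1)\cdots(k-N+1)}{\Gamma(1+q+N-k)\Gamma(1+q'+k)}.
\]
This vanishes for $0\le k<N$. At $k=N$ it is nonzero and equals $1+O(1/N)$. Stirling's formula gives the following for the coefficients of $g\Phi_N=\varphi\Phi_N-\Phi_N$.
\begin{enumerate}
\item[(i)] All of them are $O(N^M)$.
\item[(ii)] For $|l|\le N/2$, the coefficient of index $N+l$ is the $l$-th Fourier coefficient of $(1-z)^q-(1-1/z)^{-q'}$, up to $O((1+|l|)^M/N)$.
\item[(iii)] For $|l|\le N/2$, the coefficient of index $l$ is $N^{q'-q-1}\big(\upsilon_l+O((1+|l|)^M/N)\big)$, where $\upsilon_l$ is polynomially bounded and independent of $N$.
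\end{enumerate}

For an interval $I\subset\mathbb Z$, let $R^I=g(1+S_Ig)^{-1}$, where $S_I$ projects onto the modes in $I$. If $I=[k_0,i-1]$, then column $i$ of $R^I$ is $gz^{k_0}\Phi_{|I|}$. Row $i$ is given by the same formula with $q$ and $q'$ exchanged. Moreover,
\[
R^{I\cup\{i\}}_{kk'}=R^I_{kk'}-\frac{R^I_{ki}R^I_{ik'}}{1+R^I_{ii}},\qquad1+R^I_{ii}=\widehat{\varphi\Phi_{|I|}}(|I|).
\]
Building the window $|k|<n$ from the empty set, and using (i), shows that all entries of $R_n$ are $O(n^{M'})$. This settles the case where $\langle k\rangle$ or $\langle k'\rangle$ exceeds $n/10$.

In the remaining case, suppose that $k'>0$. Move the upper end of the window until $k'$ is the first index above it. This takes at most $\langle k'\rangle$ updates, and column $k'$ is then explicit. If $k>0$, every factor in the updates is covered by (ii), which gives the block $(+,+)$. If $k<0$, each term contains exactly one factor of type (iii). Its leading part depends on $k$ but not on the step, which gives the rank one matrix $B$. The case $k'<0$ follows by the reflection $u\mapsto-u$.

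For $\varphi^\eta$, the same recursion applies with Szeg\H o's asymptotics for an analytic symbol. The limits in (ii) are multiplied by $e^{-\eta|l|}$, and the coefficients in (iii) are exponentially small. Each entry of $R_\infty^\eta$ is thus a sum of at most $\langle k'\rangle+1$ terms. These terms are continuous at $\eta=0$ and polynomially bounded, uniformly in $\eta$. The last claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} E. Basor, A localization theorem for Toeplitz determinants, \emph{Indiana Univ. Math. J.} \textbf{28} (1979).
\bibitem{BC} E. Basor and Y. Chen, Toeplitz determinants from compatibility conditions, arXiv:math/0402362.
\bibitem{BT} E. Basor and C. Tracy, The Fisher--Hartwig conjecture and generalizations, \emph{Phys. A} \textbf{177} (1991).
\bibitem{Bo} A. Borodin, Biorthogonal ensembles, \emph{Nuclear Phys. B} \textbf{536} (1999).
\bibitem{BGK} G. Borot, A. Guionnet and K. Kozlowski, Large-$N$ asymptotic expansion for mean field models with Coulomb gas interaction, \emph{Int. Math. Res. Not.} (2015).
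\bibitem{BW} A. B\"ottcher and H. Widom, Two elementary derivations of the pure Fisher--Hartwig determinant, arXiv:math/0312198.
\bibitem{Ch} C. Charlier, Asymptotics of Muttalib--Borodin determinants with Fisher--Hartwig singularities, arXiv:2103.09204.
\bibitem{CR} T. Claeys and S. Romano, Biorthogonal ensembles with two-particle interactions, \emph{Nonlinearity} \textbf{27} (2014).
\bibitem{CW} T. Claeys and D. Wang, Random matrices with equispaced external source, \emph{Comm. Math. Phys.} \textbf{328} (2014).
\bibitem{DIK} P. Deift, A. Its and I. Krasovsky, Asymptotics of Toeplitz, Hankel, and Toeplitz+Hankel determinants with Fisher--Hartwig singularities, \emph{Ann. of Math.} \textbf{174} (2011).
\bibitem{Eh} T. Ehrhardt, A status report on the asymptotic behavior of Toeplitz determinants with Fisher--Hartwig singularities, \emph{Oper. Theory Adv. Appl.} \textbf{124} (2001).
\bibitem{EKK} B. Eynard, A. Kokotov and D. Korotkin, Genus one contribution to free energy in Hermitian two-matrix model, \emph{Nuclear Phys. B} \textbf{694} (2004).
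\bibitem{FI} P. Forrester and J. Ipsen, Selberg integral theory and Muttalib--Borodin ensembles, \emph{Adv. in Appl. Math.} \textbf{95} (2018).
\bibitem{FW} P. Forrester and D. Wang, Muttalib--Borodin ensembles in random matrix theory: realisations and correlation functions, arXiv:1502.07147.
\bibitem{La} G. Lambert, Limit theorems for biorthogonal ensembles and related combinatorial identities, \emph{Adv. Math.} \textbf{329} (2018).
\bibitem{Mu} K. Muttalib, Random matrix models with additional interactions, \emph{J. Phys. A} \textbf{28} (1995).
\bibitem{Wa} D. Wang, Hard edge universality of Muttalib--Borodin ensembles with real parameter $\theta$, arXiv:2312.14840.
\end{thebibliography}

\end{document}
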